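\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
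\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\mt}{\textup{mt}}

\begin{document}

\title[Modularly trivial automorphisms]{Automorphisms of polarized varieties that no level structure detects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We call an automorphism of a polarized variety modularly trivial if it acts trivially on every locally constant sheaf on the moduli stack. Complex canonically polarized manifolds and complex polarized manifolds with numerically trivial canonical class have no such automorphism other than the identity, so they admit fine Teichm\"uller spaces. In every positive characteristic, by contrast, every finite group acts faithfully by modularly trivial automorphisms on some variety with trivial canonical bundle.
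\end{abstract}

\maketitle

\section{Introduction}

Let $\Bbbk$ be an algebraically closed field of characteristic $p\ge 0$. A \emph{polarized variety} is a pair $(X,L)$, where $X$ is smooth, connected and projective, and $L\in \Pic(X)$ is ample. We write $\calM$ for the Deligne--Mumford stack of polarized varieties whose automorphism group scheme is finite and reduced.

The classical way to obtain a fine moduli space from a component of $\calM$ is to add a marking of the cohomology \cite{Popp}, \cite{JL}. It fails when some automorphism acts trivially on cohomology, and this is one of the main reasons for studying such automorphisms. The basic example is the following result of Mukai and Namikawa \cite{MN}, \cite{Mukai}.

\begin{theorem}\label{thmMN}
At most one non-trivial automorphism of a complex Enriques surface acts trivially on its integral cohomology, and some Enriques surfaces have one.
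\end{theorem}

Dolgachev \cite{Dolgachev} took up the question in arbitrary characteristic. Further groups appear in characteristic $2$, see \cite{DM}, \cite{KS}. For surfaces of general type we refer to \cite{Peters}, \cite{CLZ}, \cite{CF}.

In this paper we ask whether an automorphism that escapes cohomology is always detected by a marking of some other kind. By a \emph{level structure} we mean any locally constant sheaf of sets on $\calM$, finite or not. We use the classical topology if $\Bbbk=\bbC$ and the \'etale topology otherwise. An automorphism of $(X,L)$ is \emph{modularly trivial} if it acts trivially on the stalk at $(X,L)$ of every level structure. These automorphisms form a subgroup $\Aut_{\mt}(X,L)$, the kernel of the homomorphism from $\Aut(X,L)$ to the fundamental group of $\calM$ (cf.\ \cite{Noohi}).

Our main result is that the answer depends on the characteristic.

\begin{theorem}\label{thmA}
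Assume that $\Bbbk=\bbC$ and that $K_X$ is numerically equivalent to $aL$ for a rational number $a\ge 0$. Then $\Aut_{\mt}(X,L)=\{1\}$. Moreover, the universal covering of the connected component of $\calM$ containing $(X,L)$ is a Hausdorff complex space, and it carries a universal family.
\end{theorem}

This covers canonically polarized manifolds and all polarized manifolds with numerically trivial canonical class, in every dimension.

\begin{theorem}\label{thmB}
Assume $p>0$, and let $G$ be a finite group. There exists $(X,L)\in \calM(\Bbbk)$ with $\omega_X\cong \calO_X$ such that $\Aut_{\mt}(X,L)$ contains a subgroup isomorphic to $G$. This subgroup meets the identity component of $\Aut(X)$ trivially.
\end{theorem}

Thus in positive characteristic no level structure of any kind yields fine moduli spaces for all varieties with trivial canonical bundle. This remains so after one discards the polarized varieties with infinitesimal automorphisms, as we have done. In fact the moduli of these varieties are universal in the following sense.

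\begin{theorem}\label{thmC}
Assume $p>0$. Let $\calS$ be a proper Deligne--Mumford stack over $\Bbbk$ with projective coarse moduli space. Suppose that $\calS$ has a vector bundle on whose fibers the stabilizer groups act faithfully. Then there is a family of polarized varieties with trivial canonical bundle over $\calS$ whose classifying morphism $\calS\to \calM$ is representable and has finite fibers.
\end{theorem}

The analytic input for Theorem \ref{thmA} is a theorem of Atallah and Shelukhin \cite{AS} on Hamiltonian diffeomorphisms of finite order. Our contribution there is the reduction of the moduli problem to their theorem. For marked irreducible holomorphic symplectic manifolds, universal families were constructed by Markman \cite{Markman} by a different method.

The varieties in Theorems \ref{thmB} and \ref{thmC} are built from the abelian schemes of Moret-Bailly \cite{MB}. R\"ossler and Schr\"oer \cite{RS} and Patakfalvi and Zdanowicz \cite{PZ} used these to produce varieties with trivial canonical bundle, and the resulting rational curves in moduli are studied in \cite{Hyp}. As far as we know, their consequences for automorphisms and level structures have not been noticed. Bragg and Lieblich \cite{BL} showed that arbitrary finite gerbes occur as residual gerbes at points of natural moduli stacks. This already happens for curves, which have level structures. Theorems \ref{thmB} and \ref{thmC} concern the global structure of $\calM$.

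\section{Generalities}

An object of $\calM$ over a scheme $T$ is a smooth proper family together with a section of its relative Picard space, such that each geometric fiber is a polarized variety with finite reduced automorphism group scheme. In particular,
$$\Aut(X,L)=\{\sigma\in \Aut(X):\sigma^*L\cong L\}.$$
A level structure is the sheaf of sections of a covering $\calM'\to \calM$. The automorphism group of a point of $\calM'$ over $(X,L)$ is the stabilizer in $\Aut(X,L)$ of the corresponding element of the stalk.

\begin{lemma}\label{first}
Let $\sigma\in \Aut_{\mt}(X,L)$.
\begin{itemize}
\item[(i)] The automorphism $\sigma$ acts trivially on $H^i_{\textup{\'et}}(X,\bbZ_\ell)$ for all $i$ and all primes $\ell\ne p$.
\item[(ii)] If $\sigma\ne 1$, then the connected component of $\calM$ containing $(X,L)$ has no finite \'etale covering by an algebraic space.
\end{itemize}
\end{lemma}

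\begin{proof}
Let $f$ be the universal family. The sheaves $R^if_*(\bbZ/\ell^r\bbZ)$ are locally constant by smooth and proper base change, and this gives (i). For (ii), note that $\sigma$ is an automorphism of every point over $(X,L)$ in every covering.
\end{proof}

We will use the following theorem of Matsusaka and Mumford \cite{MM}.

\begin{theorem}\label{thmMM}
Consider two smooth projective families over a discrete valuation ring, each with a relatively ample line bundle. Assume that their special fibers are not ruled. Then every isomorphism of the polarized generic fibers extends to an isomorphism of the families.
\end{theorem}

It applies to varieties with trivial canonical bundle in any characteristic, because a smooth projective ruled variety has no non-zero regular form of top degree. It also applies to complex varieties with nef canonical class.

The next lemma is our source of modularly trivial automorphisms.

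\begin{lemma}\label{connected}
Assume $p>0$. Let a smooth connected algebraic group $\Gamma$ act linearly on a vector space $W$. Let $U\subset W$ be an invariant open subset whose complement has codimension at least $2$. Let $[U/\Gamma]\to \calM$ be a morphism, and let $(X,L)$ be the image of $u\in U(\Bbbk)$. Then the stabilizer of $u$ in $\Gamma(\Bbbk)$ maps into $\Aut_{\mt}(X,L)$.
\end{lemma}

\begin{proof}
A level structure pulls back to a $\Gamma$-equivariant locally constant sheaf on $U$. Since $U$ is normal, this sheaf is represented by a disjoint union of connected finite \'etale coverings (\cite{SGA3}, Exp.\ X, \S 5). The connected group $\Gamma$ preserves each of them. So it suffices to treat a $\Gamma$-equivariant finite \'etale covering $U'\to U$.

By purity (\cite{SGA1}, Exp.\ X, \S 3), restriction is an equivalence between the finite \'etale coverings of $\Gamma^j\times W$ and those of $\Gamma^j\times U$, for $j=0,1,2$. Hence $U'$ extends to a $\Gamma$-equivariant finite \'etale covering $W'\to W$.

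Suppose that $\gamma\in\Gamma(\Bbbk)$ fixes $u$. Then it fixes the subspace $\Bbbk u$ pointwise, so it acts as an automorphism of the restriction of the covering $W'$ to $\Bbbk u$. The whole group $\Gamma$ acts on the finite fiber over $0$, and this action is trivial because $\Gamma$ is connected. An automorphism of a finite \'etale covering of a connected scheme is the identity if it is the identity on one fiber. Therefore $\gamma$ acts trivially on the fiber over $u$.
\end{proof}

\section{Complex varieties}

In this section $\Bbbk=\bbC$. We need the following result of Atallah and Shelukhin \cite{AS}, which extends a theorem of Polterovich \cite{Polterovich}.

\begin{theorem}\label{thmAS}
Let $(M,\omega)$ be a closed connected symplectic manifold. Assume that $c_1(M)=-b[\omega]$ on $\pi_2(M)$ for some real number $b\ge 0$. Then every Hamiltonian diffeomorphism of $M$ of finite order is the identity.
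\end{theorem}

In the terminology of \cite{AS}, the manifold is negative monotone if $b>0$ and symplectically Calabi--Yau if $b=0$.

Let $\omega$ be the Fubini--Study form on $\bbP^r$. We give the set of closed symplectic submanifolds of $\bbP^r$ the $C^\infty$-topology.

\begin{lemma}\label{holonomy}
Let $X\subset \bbP^r$ be a closed connected symplectic submanifold. Let $(\gamma_t)_{0\le t\le 1}$ be a smooth path in $\PU(r+1)$ with $\gamma_0=1$ and $\gamma_1(X)=X$. Assume that the loop $\gamma_t(X)$ is contractible in the space of symplectic submanifolds. Then $\gamma_1|_X$ is a Hamiltonian diffeomorphism of $(X,\omega|_X)$.
\end{lemma}

\begin{proof}
After reparametrizing, we may assume that the path is constant near its ends. The contraction is a continuous family $(X_z)$ over the closed disc $D$, and we first make it smooth.

Since $D$ is contractible, the family is given by a continuous map from $D$ to the space of embeddings of $X$. Approximate this map by a smooth one. The new submanifolds are symplectic, because this is a $C^1$-open condition. Over $\partial D$ they are graphs of $C^1$-small sections of the normal bundles of the $\gamma_t(X)$. Shrinking these sections to zero along a collar of $\partial D$, we obtain a smooth family with the original boundary values.

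Let $Y=\{(z,x)\in D\times \bbP^r:x\in X_z\}$, and let $\Omega$ be the pull-back of $\omega$ to $Y$. This form is closed, and it is non-degenerate on the fibers of $Y\to D$. The $\Omega$-orthogonal complements of the fibers form a connection whose holonomy around a contractible loop is Hamiltonian (\cite{MS}, Theorem 6.21). Let
$$\tau_t:X\to \gamma_t(X)$$
be the parallel transport along $\partial D$. Then $\tau_1$ is Hamiltonian.

Now consider the isotopy $\psi_t=\gamma_t^{-1}\circ\tau_t$ of $X$, and let $\xi_t$ be the vector field generating it. The path $\gamma_t$ is generated by vector fields $\eta_t$ on $\bbP^r$ with $\iota_{\eta_t}\omega=dh_t$ for some functions $h_t$. The velocity of $\tau_t=\gamma_t\circ\psi_t$ is $\eta_t+\gamma_{t*}\xi_t$. By the definition of the connection, it is $\omega$-orthogonal to $\gamma_t(X)$. This means that
$$\iota_{\xi_t}(\omega|_X)=-d\big((h_t\circ\gamma_t)|_X\big).$$
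Thus $\psi_1$ is Hamiltonian, and so is $\gamma_1|_X=\tau_1\circ\psi_1^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\calN$ be the connected component containing $(X,L)$ of the stack of all polarized varieties. The Hilbert polynomial and the relation $K\equiv aL$ are constant on $\calN$. By Matsusaka's theorem \cite{Matsusaka}, there is an integer $m>0$ such that the $m$-th power of the polarization of each member of $\calN$ is very ample and has no higher cohomology.

Put $r+1=h^0(X,L^m)$ and $\Gamma=\PGL_{r+1}(\bbC)$. Then $\calN=[H/\Gamma]$. Here $H$ is the scheme of finite type parametrizing the members $(X_1,L_1)$ of $\calN$ together with an embedding $X_1\subset \bbP^r$ by the complete linear system $|L_1^m|$. The scheme $H$ is connected because $\calN$ and $\Gamma$ are. By Theorem \ref{thmMM}, the action of $\Gamma$ on $H$ is proper. So its stabilizers are finite, and $\calN$ is a separated connected component of $\calM$.

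From now on we regard $H$ as a complex space. For $h\in H$, let $Z_h\subset\pi_1(H,h)$ be the image of $\pi_1(\Gamma)$ under the orbit map. Any path from $h$ to $h_1$ carries $Z_h$ to $Z_{h_1}$. These subgroups are therefore normal, and they define a Galois covering $H'\to H$. By the lifting criterion for covering spaces, the action of $\Gamma$ lifts to $H'$.

We claim that this action is free. Suppose that $\gamma\in \Gamma$ fixes $h'\in H'$. Let $h\in H$ be the image of $h'$, and let $X_h\subset\bbP^r$ be the corresponding variety. The element $\gamma$ fixes $h$, so it has finite order. We may therefore choose the Hermitian form on $\bbC^{r+1}$ so that $\gamma\in \PU(r+1)$.

Join $1$ to $\gamma$ by a smooth path $\gamma_t$ in $\PU(r+1)$. The loop $\gamma_th$ lifts to the closed loop $\gamma_th'$, so its class lies in $Z_h$. Since $\pi_1(\PU(r+1))=\pi_1(\Gamma)$, we can change the path so that $\gamma_th$ is contractible in $H$.

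The universal family over $H$ is smooth and proper. Locally it is cut out by holomorphic equations, depending on the point of $H$, whose differentials along $\bbP^r$ are independent. By the implicit function theorem, the map from $H$ to the space of symplectic submanifolds of $\bbP^r$ is continuous, also at the singular points of $H$. Lemma \ref{holonomy} now shows that $\gamma|_{X_h}$ is Hamiltonian. In real cohomology we have
$$c_1(X_h)=-\frac{a}{m}\,[\omega|_{X_h}],$$
where $\omega$ is normalized to represent the hyperplane class. By Theorem \ref{thmAS}, $\gamma$ acts trivially on $X_h$. Since $X_h$ is irreducible and spans $\bbP^r$, we get $\gamma=1$. This proves the claim.

The stack $\calT=[H'/\Gamma]$ is a covering of $\calN$, hence a separated analytic Deligne--Mumford stack. Its stabilizers are trivial, so it is a Hausdorff complex space. The homotopy sequence of the principal bundle $H'\to \calT$ shows that $\calT$ is simply connected. Thus $\calT$ is the universal covering of $\calN$, and it carries the pull-back of the universal family. Finally, $\Aut(X,L)$ acts freely on the fiber of $\calT$ over $(X,L)$, so $\Aut_{\mt}(X,L)=\{1\}$.
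\end{proof}

\begin{corollary}\label{inject}
Let $\calS$ be a connected Deligne--Mumford stack of finite type over $\bbC$. Assume that it has a representable morphism to a component of $\calM$ as in Theorem \ref{thmA}. Then each stabilizer group of $\calS$ injects into the topological fundamental group of $\calS$. In particular, this holds for each connected component of the moduli stack of canonically polarized manifolds.
\end{corollary}

\begin{proof}
The pull-back of $\calT$ is a covering of $\calS$ with trivial stabilizers. For the last assertion, use the morphism $X\mapsto (X,K_X)$.
\end{proof}

\section{Moret-Bailly families}

In this section and the next we assume that $p>0$.

Fix a supersingular elliptic curve $E$ and an integer $N\ge 1$. Let $A=E^{N+1}$, and let $P\cong \bbP^N$ be the space of lines in $\Lie(A)$. The bracket and the $p$-th power operation of $\Lie(A)$ are zero. Hence the tautological subbundle $\calO_P(-1)\subset \Lie(A)\otimes\calO_P$ is the Lie algebra of a finite flat subgroup scheme $\calH\subset A\times P$ of height one and order $p$. The quotient
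$$q:A\times P\to \calA=(A\times P)/\calH$$
is an abelian scheme over $P$ (see \cite{MB}, \cite{RS}, and \cite{PZ}, Example 14.1). It is finite over $A^{(p)}\times P$, hence projective. Let $\calA^\vee$ be the dual abelian scheme, and put
$$\pi:\calB=\calA\times_P\calA^\vee\to P.$$
The second factor is there to provide a separable polarization.

\begin{lemma}\label{MBlemma}
We have $\omega_{\calB/P}\cong \pi^*\calO_P(2p-2)$. Moreover, there is an ample line bundle $\calL$ on $\calB$ whose restriction to each fiber of $\pi$ defines a separable polarization.
\end{lemma}

\begin{proof}
Let $\alpha:\calA\to P$ be the projection. We have $\omega_{\calA/P}\cong\alpha^*\calO_P(d)$ for some $d$. The map $q$ is the quotient by a smooth foliation of rank one, which is the pull-back of $\calO_P(-1)$. The canonical bundle formula for such quotients \cite{Ekedahl} gives
$$q^*\omega_{\calA}\cong\omega_{A\times P}\otimes \calO_P(p-1),$$
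so $d=p-1$. Next, $\Lie(\calA^\vee/P)=R^1\alpha_*\calO_{\calA}$, and relative duality gives
$$\det \Lie(\calA^\vee/P)\cong R^{N+1}\alpha_*\calO_{\calA}\cong(\alpha_*\omega_{\calA/P})^{-1}\cong \calO_P(1-p).$$
This proves the first assertion.

Let $\calP$ be the Poincar\'e bundle on $\calB$, and let $\calL_0$ be an ample line bundle. For $m\gg 0$ the bundle $\calL=\calP\otimes \calL_0^{pm}$ is ample. On a fiber $B$, the associated homomorphisms $B\to B^\vee$ satisfy
$$\lambda_{\calL}=\lambda_{\calP}+pm\,\lambda_{\calL_0}.$$
The first summand is an isomorphism and the second has zero differential. Hence $\lambda_{\calL}$ is \'etale.
\end{proof}

Let $n,e\ge 1$. We say that a morphism $\phi:\bbP^n\to P$ is \emph{admissible of degree $e$} if $\phi^*\calO_P(1)\cong\calO_{\bbP^n}(e)$ and $\phi$ is unramified at some point. Such a morphism is finite. Put
$$f:X_\phi=\calB\times_P\bbP^n\to \bbP^n,$$
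and let $L_\phi$ be the pull-back of $\calL$ to $X_\phi$. The variety $X_\phi$ is smooth and connected, being an abelian scheme over $\bbP^n$. The bundle $L_\phi$ is ample because $X_\phi\to\calB$ is finite. By Lemma \ref{MBlemma},
\begin{equation}\label{canonical}
\omega_{X_\phi}\cong f^*\calO_{\bbP^n}\big(2e(p-1)-n-1\big).
\end{equation}
The group of automorphisms $\gamma$ of $\bbP^n$ with $\phi\circ\gamma=\phi$ acts faithfully on $(X_\phi,L_\phi)$ through the second factor.

\begin{proposition}\label{rigid}
Let $\phi$ be admissible. Then the identity component of the automorphism group scheme of $X_\phi$ preserves the morphism $f$, and $(X_\phi,L_\phi)$ belongs to $\calM$.
\end{proposition}

\begin{proof}
Let $T$ be this identity component; it need not be reduced. Since $f_*\calO_{X_\phi}=\calO_{\bbP^n}$, Blanchard's lemma (\cite{Brion}, Theorem 7.2.1) provides an action $\mu:T\times\bbP^n\to\bbP^n$ for which $f$ is equivariant. Consider the two morphisms
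$$\phi_1=\phi\circ\mathrm{pr}_2,\qquad \phi_2=\phi\circ\mu$$
from $T\times\bbP^n$ to $P$. The action of $T$ on $X_\phi$ is an isomorphism $\phi_1^*\calB\to\phi_2^*\calB$ of schemes over $T\times \bbP^n$. After composing it with a translation, we get an isomorphism $\beta$ of abelian schemes which is the identity over $\{1\}\times\bbP^n$ (\cite{GIT}, Corollary 6.4).

Let $j:A\times P\to\calB$ be the composition of $q$ with the inclusion of the first factor. Its kernel is $\calH$. The homomorphisms $\beta\circ\phi_1^*j$ and $\phi_2^*j$ agree over $\{1\}\times\bbP^n$. Their base is connected, so they agree everywhere by rigidity (\cite{GIT}, Corollary 6.2). Comparing their kernels, we find that
$$\phi_1^*\calH=\phi_2^*\calH$$
as subgroup schemes of $A\times T\times\bbP^n$. Passing to Lie algebras, we see that $\phi_1$ and $\phi_2$ define the same line subbundle of $\Lie(A)\otimes\calO_{T\times\bbP^n}$. Thus $\phi_1=\phi_2$.

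So $T$ acts on $\bbP^n$ through the group scheme of automorphisms of $\bbP^n$ over $P$. A vector field killed by $d\phi$ vanishes on the non-empty open set where $\phi$ is unramified, hence it is zero. That group scheme is therefore \'etale, and $T$ acts trivially on $\bbP^n$.

In particular, every vector field $v$ on $X_\phi$ is tangent to the fibers of $f$. Suppose that the corresponding infinitesimal automorphism preserves the class of $L_\phi$. Then the restriction of $v$ to each fiber lies in the kernel of $d\lambda_{\calL}$, which is zero. Hence $v=0$. The automorphism group scheme of $(X_\phi,L_\phi)$ is of finite type and has zero Lie algebra, so it is finite and reduced.
\end{proof}

\section{Modularly trivial automorphisms}

We write $\bbP(V)$ for the space of lines in $V$. If a finite group $G$ acts linearly on $V$ and $l$ is a linear form, we call the invariant polynomial
$$\Nm(l)=\prod_{\gamma\in G}l\circ\gamma$$
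the \emph{norm} of $l$.

\begin{lemma}\label{norms}
Assume that $\dim V\ge 2$ and that $G$ acts faithfully on $\bbP(V)$. Let $e=c\,|G|$ with $c\ge 1$. Let $s_0,\ldots,s_N$ be forms of degree $e$ whose span contains all products of $c$ norms. Then $(s_0:\cdots:s_N)$ is an admissible morphism of degree $e$.
\end{lemma}

\begin{proof}
Given $x\in\bbP(V)$, choose $l_0$ which does not vanish at any point of the orbit of $x$. Then $\Nm(l_0)^c$ does not vanish at $x$. So there are no base points.

Since the action is faithful, we can choose $x$ with trivial stabilizer. Let $\xi$ be a non-zero tangent vector at $x$. A general linear form $l$ vanishing at $x$ has non-zero derivative along $\xi$ and does not vanish at the other points of the orbit. Then the function
$$\Nm(l)\Nm(l_0)^{c-1}/\Nm(l_0)^c$$
has non-zero derivative along $\xi$. Thus the morphism is unramified at $x$.
\end{proof}

\begin{proposition}\label{deck}
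Assume $N\ge n+1$, and let $\phi:\bbP^n\to P$ be admissible. Then every automorphism $\gamma$ of $\bbP^n$ with $\phi\circ\gamma=\phi$ induces a modularly trivial automorphism of $(X_\phi,L_\phi)$.
\end{proposition}

\begin{proof}
Write $\bbP^n=\bbP(V)$, and let $e$ be the degree of $\phi$. The group $\Gamma=\GL(V)$ acts linearly on
$$W=(\Sym^eV^*)^{\oplus(N+1)}.$$
Let $U\subset W$ be the set of tuples $s$ which have no common zero and define an admissible morphism $\phi_s$. It is open and invariant.

We estimate the codimension of its complement. Vanishing at a given point imposes $N+1$ independent conditions on $s$. So the tuples with a common zero form a subset of codimension at least $N+1-n$.

Next fix $x\in\bbP^n$. Taking $1$-jets at $x$ is a linear surjection from $W$ onto the space of $(n+1)\times(N+1)$ matrices. If the matrix of $s$ has rank $n+1$, then $\phi_s$ is unramified at $x$. The matrices of smaller rank form a subset of codimension $N+1-n$. Therefore
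$$\operatorname{codim}(W\setminus U)\ge N+1-n\ge 2.$$

The evaluation morphism
$$U\times\bbP(V)\to P,\qquad (s,x)\mapsto\phi_s(x),$$
is invariant under the diagonal action of $\Gamma$. Pulling back $(\calB,\calL)$, we obtain a $\Gamma$-equivariant smooth polarized family over $U$ with fibers $(X_{\phi_s},L_{\phi_s})$. By Proposition \ref{rigid}, it defines a morphism $[U/\Gamma]\to\calM$.

Let $\phi=\phi_s$. Any lift of $\gamma$ to $\Gamma$ multiplies $s$ by a scalar. Since $\Bbbk$ is algebraically closed, we can rescale the lift so that it fixes $s$. It then acts on the fiber $X_\phi$ as $\gamma$ does, and the assertion follows from Lemma \ref{connected}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $V$ be the direct sum of $2(p-1)$ copies of the regular representation of $G$. Put $n=\dim V-1$ and $e=|G|$, so that
$$n+1=2e(p-1).$$
The group $G$ acts faithfully on $\bbP(V)$. Choose norms $s_0,\ldots,s_N$ which span the same space as all the norms, repeating some of them if necessary to have $N\ge n+1$. By Lemma \ref{norms}, they define a $G$-invariant admissible morphism $\phi:\bbP(V)\to P$ of degree $e$.

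The canonical bundle of $X_\phi$ is trivial by \eqref{canonical}. The pair $(X_\phi,L_\phi)$ belongs to $\calM$ by Proposition \ref{rigid}, and $G$ embeds in $\Aut_{\mt}(X_\phi,L_\phi)$ by Proposition \ref{deck}. A non-trivial element of $G$ moves the base of $f$, so by Proposition \ref{rigid} it is not in the identity component of $\Aut(X_\phi)$.
\end{proof}

Combining this with Lemma \ref{first}, we obtain the following.

\begin{corollary}
In every positive characteristic, every finite group acts faithfully on a smooth projective variety with trivial canonical bundle so that the action on $H^*_{\textup{\'et}}(X,\bbZ_\ell)$ is trivial for all $\ell\ne p$. If the group is non-trivial, the variety can be polarized so that its connected component in $\calM$ has no finite \'etale covering by an algebraic space.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thmC}]
We may assume that the given vector bundle has constant rank. Add a trivial line bundle to it, and call the result $\calE$. Then the stabilizer $G_x$ of each point $x\in\calS(\Bbbk)$ acts faithfully on $\bbP(\calE_x)$. Let $m$ be a common multiple of the orders of the groups $G_x$, and put
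$$\calV=\calE^{\oplus 2(p-1)m},\qquad e=m\cdot\operatorname{rank}\calE.$$
Thus $\operatorname{rank}\calV=2e(p-1)$.

Let $\rho:\calS\to S$ be the coarse moduli space. \'Etale locally near $\rho(x)$ it has the form $[\Spec R/G_x]\to\Spec R^{G_x}$ (\cite{AV}, Lemma 2.2.3). It follows that $\calF=\rho_*\Sym^e\calV^*$ is coherent. Taking norms, we also see that some power of $\det\calV$ descends to $S$. Choose an ample line bundle $M$ on $S$ with the following two properties:
\begin{itemize}
\item $\calF\otimes M$ is generated by global sections $s_0,\ldots,s_N$;
\item $\Lambda=\rho^*M^{2p-2}\otimes(\det\calV)^{-1}$ has a positive power which descends to an ample line bundle on $S$.
\end{itemize}

In the local chart at $x$, a linear form on $\calV_x$ extends to a section of $\calV^*$ over $\Spec R$. A product of $e/|G_x|$ norms of such sections is $G_x$-invariant, so it is a local section of $\calF$. Its value at $x$ therefore lies in the span of the values of the $s_i$. By Lemma \ref{norms}, the $s_i$ define a morphism
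$$\phi:\bbP(\calV)\to P,\qquad \phi^*\calO_P(1)\cong\calO_{\bbP(\calV)}(e)\otimes \rho^*M,$$
which is admissible on each fiber $\bbP(\calV_x)$.

Put $\calX=\calB\times_P\bbP(\calV)$, polarized by the pull-back of $\calL$. By Proposition \ref{rigid}, the family $\calX\to\calS$ defines a morphism $\calS\to\calM$. Each group $G_x$ acts faithfully on $\bbP(\calV_x)$, hence on $\calX_x$. So the morphism is injective on stabilizers, that is, representable.

The relative canonical bundle of $\bbP(\calV)$ is $\calO(-\operatorname{rank}\calV)\otimes(\det\calV)^{-1}$. Together with Lemma \ref{MBlemma}, this shows that $\omega_{\calX/\calS}$ is the pull-back of $\Lambda$. In particular, the fibers have trivial canonical bundle.

Suppose that some fiber of $\calS\to\calM$ has positive dimension. Since $\calS$ is proper, there is then a smooth projective curve $C$ and a morphism $C\to\calS$, non-constant to $S$, such that the polarized family $\calX_C$ is constant over a dense open subset of $C$. By Theorem \ref{thmMM}, it is constant over $C$. Then $\Lambda$ pulls back to the trivial bundle on $C$. This contradicts the choice of $M$.
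\end{proof}

\section{Examples}

\begin{example}
In positive characteristic the groups $\Aut_{\mt}$ are unbounded in a fixed dimension. Let $G\subset\PGL_2(\Bbbk)$ be a finite group of order $e\ge 2$. Take $N=2$, and let $\phi$ be the quotient map $\bbP^1\to\bbP^1/G\cong\bbP^1$ followed by the inclusion of a line in $P$. The quotient map is separable, so $\phi$ is admissible of degree $e$.

The variety $X_\phi$ has dimension $7$. By \eqref{canonical}, its canonical bundle is the pull-back of $\calO_{\bbP^1}(2e(p-1)-2)$, so $X_\phi$ is minimal of Kodaira dimension one. Proposition \ref{deck} gives $G\subset\Aut_{\mt}(X_\phi,L_\phi)$. For instance, $G$ can be $\PGL_2(\mathbb{F}_{p^r})$ for any $r$.
\end{example}

\begin{example}
Let $m\ge 2$ be invertible in $\Bbbk$, and let $\calS$ be the weighted projective line with weights $(1,m)$. This stack is simply connected and has one point with stabilizer $\boldsymbol{\mu}_m$. If $p>0$, Theorem \ref{thmC} applies to $\calS$ with the line bundle $\calO(1)$. It gives a complete one-parameter family of varieties with trivial canonical bundle, one member of which has an automorphism of order $m$. This automorphism is already trivial in the fundamental group of the base of the family. Over $\bbC$ there is no such family, by Corollary \ref{inject}.

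Theorem \ref{thmC} also applies to the stack $\overline{\calM}_g$ of stable curves of genus $g\ge2$, with the bundle of tricanonical forms.
\end{example}

\begin{example}
Let $\sigma$ be the involution of a complex Enriques surface from Theorem \ref{thmMN}. It preserves every polarization. It is cohomologically trivial but, by Theorem \ref{thmA}, not modularly trivial. In this case the conclusion can also be read off from the cohomology of the K3-cover. Theorem \ref{thmA} needs no covering of the variety, and it applies equally to simply connected varieties.
\end{example}

\begin{remark}
Our results leave several questions undecided. The covering in Theorem \ref{thmA} is usually infinite. Since the stabilizers of a component fall into finitely many conjugacy classes in its fundamental group, a finite covering suffices whenever this group is residually finite. We do not prove that a finite covering always suffices. Also, Theorem \ref{thmA} rests on Hamiltonian isotopy, so it does not answer Catanese's question \cite{Catanese} about automorphisms that are smoothly isotopic to the identity.

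In characteristic $p$, the varieties $X_\phi$ are inseparably dominated by the product of $\bbP^n$ and an abelian variety. Our construction therefore gives no non-uniruled example, and it gives none of general type. We also do not know whether a cohomologically trivial automorphism of an Enriques surface in characteristic $2$ can be modularly trivial without being the identity.
\end{remark}

\end{document}
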